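\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\uc}{\mathcal{U}}
\newcommand{\mc}{\mathcal{M}}
\newcommand{\gc}{\mathcal{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
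\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\udim}{\operatorname{\underline{dim}}}

\title{Equidistribution of quotient-closed and submodule-closed subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a representation-finite artin algebra. We prove that, for every $i$, the category $\mod A$ has as many quotient-closed as submodule-closed subcategories with exactly $i$ indecomposable objects. This settles a conjecture of Enomoto. To do so, we characterise both closure conditions in terms of a periodic word in a Coxeter group, and prove a counting theorem for the subwords of such a word. We moreover show that the corresponding statement for $d$-cluster tilting subcategories fails for every $d\geq 2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
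\tableofcontents

\section{Introduction}

Subcategories closed under quotients or under submodules are among the most basic objects attached to a module category. They include all torsion and torsion free classes, and they were studied systematically by Auslander and Smal{\o} \cite{AS}. They also have a rich combinatorial theory. Oppermann, Reiten and Thomas showed that the quotient-closed subcategories for a Dynkin quiver correspond bijectively to the elements of the Weyl group, the length of an element being the number of indecomposable modules which are left out \cite{ORT}.

Torsion classes and torsion free classes determine each other by taking perpendicular categories. Once closure under extensions is dropped, this correspondence is lost. The standard duality does not replace it, since it changes the algebra to its opposite. Nevertheless, Enomoto conjectured that over a representation-finite algebra the quotient-closed and the submodule-closed subcategories are equidistributed with respect to their number of indecomposable objects \cite{En}. The cases established in \cite{En} include Nakayama algebras, algebras with radical square zero and representation-directed algebras. Our main result is that the conjecture holds in general.

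\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
Let $A$ be a representation-finite artin algebra and let $i\geq 0$. The number of quotient-closed subcategories of $\mod A$ with exactly $i$ indecomposable objects equals the number of submodule-closed subcategories of $\mod A$ with exactly $i$ indecomposable objects.
\end{theorem}

For a representation-directed algebra, Enomoto reads the Auslander--Reiten quiver as a finite word in a Coxeter group and parametrises the quotient-closed subcategories by a lower Bruhat interval. In general the Auslander--Reiten quiver has oriented cycles, so it has neither a beginning nor an end, and no such finite word is available. Our proof has three steps.

The first step resembles the approach of August, Haugland, Jacobsen, Kvamme, Palu and Treffinger to higher torsion classes \cite{AHJ}. They express closure under quotients through approximations, pull the resulting exact sequence back along morphisms from the subcategory, and use closure to force a splitting \cite[Propositions 3.15 and 3.16]{AHJ}. They then reduce closure conditions to sequences with indecomposable end terms, which makes these conditions combinatorial \cite[Theorems 3.20 and 5.13]{AHJ}. We consider a subcategory which is \emph{not} closed, and obtain a single sequence which witnesses the failure.

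\begin{theorem}[Theorem \ref{thm:exchange}]\label{intro:exchange}
A subcategory $\uc$ of $\mod A$ fails to be submodule-closed if and only if there is a non-split exact sequence $0\to X\to V\to Y\to 0$ such that $X$ and $Y$ are indecomposable, $X\notin\uc$, the morphism $X\to V$ is a left $\uc$-approximation, and every radical morphism from an object of $\uc$ to $Y$ factors through $V\to Y$.
\end{theorem}

In the second step we unroll the Auslander--Reiten quiver into a two-sided infinite word in a Coxeter group, usually of infinite rank. The word is periodic up to a diagram automorphism, and each period has one letter for each indecomposable module. A set $J$ of indecomposables thus selects a periodic subword. We write $L(J)$ for the set of positions whose letter is a right descent of the Demazure product of a segment of the subword immediately preceding it, and define $R(J)$ symmetrically (see Definition \ref{def:absorbed}). The sequences in Theorem \ref{intro:exchange} produce such descents, and we get a periodic version of the descriptions in \cite{ORT,En}.

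\begin{theorem}[Theorem \ref{thm:word}]\label{intro:word}
Let $J$ be the set of indecomposable modules which are not in $\uc$. Then $\uc$ is submodule-closed if and only if $L(J)=\empty\varnothing$, and $\uc$ is quotient-closed if and only if $R(J)=\varnothing$.
\end{theorem}

The last step is a statement about Coxeter groups alone.

\begin{theorem}[Theorem \ref{thm:count}]\label{intro:count}
For any word in a Coxeter group which is periodic up to a diagram automorphism, and for any $i$, there are as many $i$-element subsets $J$ of a period with $L(J)=\varnothing$ as with $R(J)=\varnothing$.
\end{theorem}

For a finite word, the two conditions single out the rightmost and the leftmost reduced subword for each element of a Bruhat interval; compare \cite{KM,MR}. A periodic subword has no product in the group, so we instead identify both counts with one alternating sum. The cancellation is modelled on the theory of subword complexes \cite{KM}, and the range of summation was suggested by the role of straight elements in the work of He and Nie on $0$-Hecke algebras \cite{HN}. The argument does not give an explicit bijection.

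Closure under quotients has a higher analogue in any $d$-cluster tilting subcategory \cite{AHJ}. We finish by showing that Theorem \ref{intro:main} is special to $d=1$.

\begin{theorem}[Theorem \ref{thm:higher}]
For every $d\geq 2$, there is a $d$-cluster tilting subcategory with finitely many indecomposables in which the subcategories closed under $d$-quotients and those closed under $d$-subobjects are not equidistributed.
\end{theorem}

\subsection*{Structure of the paper}
Section \ref{sec:background} collects what we need about functor categories and Coxeter groups. We prove Theorem \ref{intro:exchange} in Section \ref{sec:closure} and Theorem \ref{intro:count} in Section \ref{sec:words}; these two sections are independent. They are combined in Section \ref{sec:algebra}, which contains the proofs of Theorems \ref{intro:word} and \ref{intro:main}. Section \ref{sec:higher} concerns the higher setting.

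\subsection*{Conventions and notation}
Except in Section \ref{sec:higher}, we let $A$ be a representation-finite artin algebra over a commutative artinian ring $k$. We write $\mod A$ for the category of finitely generated right $A$-modules, $\ind A$ for a set of representatives of the indecomposables, and $D$ for the standard duality. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands. They therefore correspond to subsets of $\ind A$. We write $|\uc|$ for the number of indecomposables in $\uc$.

\section{Background and preliminaries}\label{sec:background}

In this section we fix notation and recall the results which are used later. We refer to \cite{ARS} for Auslander--Reiten theory and to \cite{BB} for Coxeter groups.

\subsection{Approximations and functors}
Let $\uc$ be a subcategory of $\mod A$. A morphism $f\colon M\to U$ with $U\in\uc$ is a \emph{left $\uc$-approximation} if all morphisms from $M$ to objects of $\uc$ factor through it. It is \emph{minimal} if $gf=f$ forces $g$ to be invertible. Right approximations are dual. As $A$ is representation-finite, minimal approximations exist. They are unique up to isomorphism and compatible with direct sums.

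By a \emph{functor} we mean a finitely presented additive covariant functor from $\mod A$ to $\mod k$. Every functor has finite length. The projective functors are $(M,-)=\Hom_A(M,-)$, and the simple functors $S_Z$ are indexed by $Z\in\ind A$. We write
\[
F_M=(M,-)/[\uc](M,-),
\]
where $[\uc]$ is the ideal of morphisms factoring through $\uc$. Note that $F_M$ is additive in $M$, and that $F_M=0$ if and only if $M\in\uc$.

For $Z\in\ind A$, let $Z\to\theta Z$ be the minimal left almost split morphism and let $\tau^-Z$ be its cokernel. If $Z$ is injective, then $\theta Z=Z/\soc Z$ and $\tau^-Z=0$. The minimal projective resolution of $S_Z$ is
\begin{equation}\label{eq:simple}
0\to(\tau^-Z,-)\to(\theta Z,-)\to(Z,-)\to S_Z\to 0.
\end{equation}
Let $K$ be the free abelian group on $\ind A$, ordered coefficientwise. A module $M$ has a class $[M]\in K$ recording its indecomposable summands, and we regard $\theta$ and $\tau^-$ as endomorphisms of $K$. For a functor $F$, let $\udim F\in K$ have the multiplicity of $S_Z$ in $F$ as its coefficient at $Z$. If $F$ has a projective resolution with terms $(M_0,-)$, $(M_1,-)$ and $(M_2,-)$, then \eqref{eq:simple} and additivity of the Euler characteristic give
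\begin{equation}\label{eq:euler}
(1-\theta+\tau^-)\udim F=[M_0]-[M_1]+[M_2].
\end{equation}

We also need Auslander's defect formula \cite[Theorem IV.4.1]{ARS}. If $0\to X\to V\to Y\to 0$ is exact and $U$ is a module, then the cokernels of
\begin{equation}\label{eq:defect}
\Hom_A(V,\tau U)\to\Hom_A(X,\tau U)\quad\text{and}\quad \Hom_A(U,V)\to\Hom_A(U,Y)
\end{equation}
have the same length over $k$.

We will follow one small algebra through the paper.

\begin{example}\label{ex:one}
Let $A=k[x]/(x^2)$ for a field $k$. Then $\ind A=\{S,P\}$, where $S$ is simple and $P=A$. We have $\theta S=P$, $\theta P=S$, $\tau^-S=S$ and $\tau^-P=0$. The submodule-closed subcategories are $0$, $\add S$ and $\mod A$.
\end{example}

\subsection{The associated graded category}
Let $\gc$ be the graded category with the same objects as $\mod A$ and with
\[
\gc(M,M')=\bigoplus_{n\geq0}\rad^n(M,M')/\rad^{n+1}(M,M').
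\]
We write $\gc(M,-)\langle n\rangle$ for the projective graded functor generated at $M$ in degree $n$. The following is the radical layers theorem of Igusa and Todorov.

\begin{theorem}[{\cite{IT}; see also \cite{I1}}]\label{thm:IT}
For $Z\in\ind A$, the classes in degree one of the morphisms $Z\to\theta Z\to\tau^-Z$ induce an exact sequence of graded functors
\[
0\to\gc(\tau^-Z,-)\langle2\rangle\to\gc(\theta Z,-)\langle1\rangle\to\gc(Z,-)\to S_Z\to0.
\]
The dual statement holds for contravariant functors. In particular, if $Z$ is not injective, then the same classes induce an exact sequence $0\to\gc(-,Z)\to\gc(-,\theta Z)\to\gc(-,\tau^-Z)$.
\end{theorem}

The next consequence is also known \cite{BG,IT}. We include a short derivation.

\begin{corollary}\label{cor:graded}
There is a representation-finite artin algebra $A'$ with $\mod A'\simeq\gc$. The induced bijection $\ind A'\to\ind A$ commutes with $\theta$ and $\tau^-$.
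\end{corollary}

\begin{proof}
The category $\gc$ is Krull--Schmidt and has the same indecomposables as $\mod A$. Its functors are the modules over an artin algebra, which has global dimension at most two by Theorem \ref{thm:IT}. By the Auslander correspondence \cite[Section VI.5]{ARS}, it suffices to show that the dominant dimension is at least two. The last claim then follows by comparing Theorem \ref{thm:IT} with \eqref{eq:simple}.

If $Z$ is not injective, then $\Ext^i(S_Z,\gc(M,-))=0$ for $i=0,1$ and all $M$. Hence the first two terms in the minimal injective resolution of $\gc(M,-)$ are sums of functors $T=D\gc(-,I)$ with $I$ an indecomposable injective $A$-module. We show that each such $T$ is projective.

For a simple contravariant functor $S$, the group $\Ext^2(S,\gc(-,I))$ is either zero or the cokernel of $\gc(\theta Z,I)\to\gc(Z,I)$ for a non-injective $Z$. This cokernel vanishes as $Z\not\cong I$. So $T$ has a minimal projective resolution $0\to P_1\to P_0\to T\to0$. Since $\Ext^1(T,T)=0$, every morphism $P_1\to T$ extends to $P_0$, and therefore has image in $\rad T$. Thus $P_0$ and $P_1$ have no common summand. Let $P$ be the projective $A$-module with $\Hom_A(-,I)\cong D\Hom_A(P,-)$. Then $T$ and $\gc(P,-)$ have the same composition factors. As the global dimension is finite, this gives $P_0\cong P_1\oplus\gc(P,-)$, and so $P_1=0$.
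\end{proof}

Over $\gc$, the identity \eqref{eq:euler} can be read degree by degree. Let $F$ be a graded functor and let $y_n\in K$ record its composition factors in degree $n$. Let $p_{j,n}\in K$ record the generators in degree $n$ of the $j$th term of its minimal graded projective resolution. Then Theorem \ref{thm:IT} gives
\begin{equation}\label{eq:gradedeuler}
y_n-\theta y_{n-1}+\tau^-y_{n-2}=p_{0,n}-p_{1,n}+p_{2,n}.
\end{equation}
Recall that a minimal graded projective resolution remains minimal when the grading is forgotten.

\subsection{Coxeter groups}
Let $(W,\Sigma)$ be a Coxeter system with length function $\ell$ and simple roots $\alpha_s$. We allow $\Sigma$ to be infinite. An element $s\in\Sigma$ is a \emph{right descent} of $w$ if $\ell(ws)<\ell(w)$, or equivalently if $w\alpha_s<0$. Left descents are defined symmetrically. Exactly $\ell(w)$ positive roots are made negative by $w$.

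The \emph{Demazure product} $*$ is the associative product on $W$ for which $w*s=w$ if $s$ is a right descent of $w$, and $w*s=ws$ otherwise. It is left-right symmetric. We use the following standard facts.
\begin{enumerate}
\item[(D1)] We have $u*v=uv'$, where $v'$ is the product of a subword of a fixed reduced word for $v$ and $\ell(uv')=\ell(u)+\ell(v')$. Symmetrically, $u*v=u'v$ with $\ell(u'v)=\ell(u')+\ell(v)$.
\item[(D2)] Suppose $\ell(uv)=\ell(u)+\ell(v)$. Then every right descent of $v$ is a right descent of $uv$. Moreover, if $\gamma$ is a positive root with $u^{-1}\gamma<0$, then $(uv)^{-1}\gamma<0$.
\end{enumerate}
In particular, right descents of $v$ are right descents of $u*v$.

Given an automorphism $\sigma$ of $(W,\Sigma)$, let $\widehat W=W\rtimes\ZZ$, where the generator of $\ZZ$ acts as $\sigma$ and is denoted by the same symbol. It acts on roots by $\sigma\alpha_s=\alpha_{\sigma(s)}$. We set $\ell(w\sigma^a)=\ell(w)$ and $u\sigma^a*v\sigma^b=(u*\sigma^a(v))\sigma^{a+b}$. The facts above remain true in $\widehat W$.

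\section{Closure under submodules}\label{sec:closure}

Throughout this section, let $\uc$ be a subcategory of $\mod A$ and let $J$ be the set of modules in $\ind A$ which are not in $\uc$. We first prove Theorem \ref{intro:exchange}, and then deduce that closure under submodules depends only on $\theta$ and $\tau^-$. Both results have relatives in Iyama's theory of Nakayama pairs and rejective subcategories \cite{I2}, which we do not use.

\subsection{Exchange sequences}

\begin{definition}\label{def:exchange}
A \emph{$\uc$-exchange sequence} is a non-split exact sequence
\[
0\to X\xrightarrow{f}V\xrightarrow{p}Y\to0
\]
satisfying the following conditions:
\begin{enumerate}
\item The modules $X$ and $Y$ are indecomposable, and $X\notin\uc$.
\item The morphism $f$ is a left $\uc$-approximation.
\item Every radical morphism $U\to Y$ with $U\in\uc$ factors through $p$.
\end{enumerate}
\end{definition}

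\begin{theorem}\label{thm:exchange}
The subcategory $\uc$ is submodule-closed if and only if there is no $\uc$-exchange sequence.
\end{theorem}

\begin{proof}
An exchange sequence exhibits a submodule $X\notin\uc$ of $V\in\uc$. Conversely, assume $\uc$ is not submodule-closed. Among the modules in $J$ which embed into an object of $\uc$, choose $X$ with $F_X$ of minimal length. The minimal left $\uc$-approximation $f\colon X\to V$ is a non-split monomorphism. Let $p\colon V\to Y$ be its cokernel, so $Y\neq0$.

We claim that if $U\in\uc$ is indecomposable and $h\colon U\to Y$ does not factor through $p$, then $h$ is an isomorphism. The pullback along $h$ is a non-split exact sequence
\[
0\to X\xrightarrow{e}E\to U\to0
\]
together with a morphism $g\colon E\to V$ satisfying $ge=f$. In particular, every morphism from $X$ to an object of $\uc$ factors through $e$. Consider the induced morphism $F_E\to F_X$.

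This morphism is injective. Indeed, suppose $a\colon E\to M$ satisfies $ae=cb$, where $b\colon X\to U'$ and $U'\in\uc$. Write $b=b'e$. Then $a-cb'$ vanishes on $X$ and so factors through $U$, which shows that $a\in[\uc]$. It is not surjective, since otherwise $1_X$ would factor through $e$. Thus $F_E$ is shorter than $F_X$. As $E$ is a submodule of $V\oplus U$, the choice of $X$ implies that $E\in\uc$.

It follows that $e=g'f$ for some $g'\colon V\to E$. Now $gg'f=f$, so $gg'$ is invertible by the minimality of $f$. Passing to cokernels, we see that $h$ is a split epimorphism. This proves the claim, and with it condition (3).

It remains to show that $Y$ is indecomposable. By the claim, we may assume that $p$ is a right $\uc$-approximation. It is minimal, as its kernel is indecomposable and not in $\uc$. If $Y=Y_1\oplus Y_2$ with both summands non-zero, then $p$ is the direct sum of epimorphisms $p_j\colon V_j\to Y_j$. Hence $X=\Ker p_1\oplus\Ker p_2$, and we may assume $\Ker p_2=0$. But then $f$ factors through the proper summand $V_1$ of $V$, contradicting its minimality.
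\end{proof}

\begin{example}
In Example \ref{ex:one}, the only subcategory which is not submodule-closed is $\add P$. Its exchange sequence is $0\to S\to P\to S\to0$.
\end{example}

The next lemma records how an exchange sequence sits in the Auslander--Reiten quiver.

\begin{lemma}\label{lem:support}
Let $0\to X\to V\to Y\to0$ be a $\uc$-exchange sequence. The following hold:
\begin{enumerate}
\item The minimal projective resolution of $F_X$ is $0\to(Y,-)\to(V,-)\to(X,-)\to F_X\to0$.
\item If $S_Z$ is a composition factor of $F_X$, then $Z\in J$ and $Z$ is not injective.
\item If in addition $\tau^-Z\in\uc$, then $Z\cong\tau Y$ and $S_Z$ has multiplicity one in $F_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence in (1) is exact because $X\to V$ is an approximation. It is minimal because the exchange sequence is non-split with indecomposable end terms. Part (2) follows, since every morphism from $X$ to an injective module or to an object of $\uc$ extends to $V$.

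For (3), put $U=\tau^-Z$. The first cokernel in \eqref{eq:defect} is $F_X(Z)\neq0$, so the second is non-zero as well. By Definition \ref{def:exchange}(3), we have $U\cong Y$ and the second cokernel is $\End_A(Y)/\rad\End_A(Y)$. This is isomorphic to $\End_A(Z)/\rad\End_A(Z)$, so comparing lengths gives multiplicity one.
\end{proof}

\subsection{A numerical characterisation}
Suppose $\uc$ is submodule-closed. For a module $M$, let $QM$ be the image of its minimal left $\uc$-approximation. Then $QM\in\uc$, and $M\to QM$ is an epimorphic left $\uc$-approximation. This is classical \cite{AS}, and is the dual of the case $d=1$ of \cite[Proposition 3.15]{AHJ}. It gives an exact sequence
\begin{equation}\label{eq:reflect}
0\to(QM,-)\to(M,-)\to F_M\to0,
\end{equation}
and it shows that $Q$ is left adjoint to the inclusion of $\uc$.

\begin{proposition}\label{prop:numerical}
The subcategory $\uc$ is submodule-closed if and only if there is a homomorphism $\varphi\colon K\to\ZZ$ such that:
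\begin{enumerate}
\item $\varphi[Z]>0$ for $Z\in J$, and $\varphi[U]=0$ for $U\in\uc$.
\item $\varphi(1-\theta+\tau^-)[Z]=0$ for every $Z\in J$ with $\tau^-Z\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume $\uc$ is submodule-closed and put $\varphi[M]=\len M-\len QM$, where $\len$ is the composition length. Then (1) holds. If $Z\in J$ is not injective, then the almost split sequence $0\to Z\to\theta Z\to\tau^-Z\to0$ stays exact under $\Hom_A(-,U)$ for all $U\in\uc$. By adjointness, the same is true for the complex $0\to QZ\to Q\theta Z\to Q\tau^-Z\to0$. As its terms lie in $\uc$, this complex is split exact, and (2) follows.

Conversely, assume that $\varphi$ exists and that $0\to X\to V\to Y\to0$ is a $\uc$-exchange sequence. Applying $\varphi$ to \eqref{eq:euler} for $F_X$ and using Lemma \ref{lem:support}, we get $0=\varphi[X]+\varphi[Y]>0$. So there is no exchange sequence, and Theorem \ref{thm:exchange} applies.
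\end{proof}

\section{Subwords of periodic words}\label{sec:words}

The aim of this section is to prove Theorem \ref{intro:count}. We work in the following setup.

\begin{setup}\label{setup}
Let $(W,\Sigma)$ be a Coxeter system with an automorphism $\sigma$, let $N\geq1$, and let $(s_i)_{i\in\ZZ}$ be a sequence in $\Sigma$ with $s_{i+N}=\sigma(s_i)$ for all $i$. For $J\subseteq\{1,\dots,N\}$, we write $i\in J$ if $i$ is congruent modulo $N$ to an element of $J$. We let $\delta_J(a,b)$ denote the Demazure product, in increasing order, of the letters $s_i$ with $a\leq i<b$ and $i\in J$.
\end{setup}

\subsection{Absorbed positions}

\begin{definition}\label{def:absorbed}
Let $J\subseteq\{1,\dots,N\}$. A position $i$ is \emph{absorbed from the left} if $s_i$ is a right descent of $\delta_J(a,i)$ for some $a\leq i$. It is \emph{absorbed from the right} if $s_i$ is a left descent of $\delta_J(i+1,b)$ for some $b>i$. We denote the sets of such positions in $\{1,\dots,N\}$ by $L(J)$ and $R(J)$, respectively.
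\end{definition}

Note that $i$ need not belong to $J$, and that the definition depends only on $i$ modulo $N$. By (D1) and (D2), a descent of $\delta_J(a,i)$ persists when $a$ is decreased. Reversing the sequence interchanges $L$ and $R$, so each statement below has a mirror image.

\begin{lemma}\label{lem:criterion}
Let $w_i$ be the ordinary product of the letters $s_j$ with $1\leq j<i$ and $j\in J$. Then $L(J)=\varnothing$ if and only if $\ell(w_is_i)>\ell(w_i)$ for all $i\geq1$.
\end{lemma}

\begin{proof}
Either condition implies by induction that $\delta_J(1,i)=w_i$ for all $i$. Any interval $[a,i)$ can be shifted by a multiple of $N$ so that $a\geq 1$, and then enlarged so that $a=1$.
\end{proof}

We attach two elements of $\widehat W$ to $J$, namely
\[
x_J=w_{N+1}\sigma\qquad\text{and}\qquad d_J=\delta_J(1,N+1)\sigma.
\]
Their ordinary and Demazure powers are $x_J^n=w_{nN+1}\sigma^n$ and $d_J^{*n}=\delta_J(1,nN+1)\sigma^n$. We call $J$ \emph{straight} if $\ell(x_J^n)=n|J|$ for all $n\geq0$. This says that every finite segment of the periodic subword is reduced. It is therefore equivalent to $J\cap L(J)=\varnothing$, and also to $J\cap R(J)=\varnothing$.

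In general, we put $J^L=J\setminus L(J)$ and $J^R=J\setminus R(J)$.

\begin{lemma}\label{lem:core}
For every $J$ there is an integer $n_0\geq 0$ with the following properties:
\begin{enumerate}
\item For $i>n_0N$, the letter $s_i$ is a right descent of $\delta_J(1,i)$ if and only if $i\in L(J)$.
\item With $y=d_J^{*n_0}$ and $x=x_{J^L}$, we have $d_J^{*(n_0+n)}=yx^n$ and $\ell(yx^n)=\ell(y)+n|J^L|$ for all $n\geq0$.
\end{enumerate}
In particular, the sets $J^L$ and $J^R$ are straight, and both have $\rho(J)=\lim_{n\to\infty}\ell(d_J^{*n})/n$ elements.
\end{lemma}

\begin{proof}
Each of the finitely many positions in $L(J)$ is absorbed by an interval of finite length. Taking $n_0N$ larger than these lengths gives (1). Consequently, beyond position $n_0N$, the letters from $J^L$ increase the length of the Demazure product and the other letters from $J$ leave it unchanged. This is (2). The last statement follows from (2) and its mirror image.
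\end{proof}

\begin{lemma}\label{lem:interval}
Let $B$ be straight and suppose $B\subseteq J\subseteq B\cup L(B)$. Then $J^L=B$, and there is an $r\geq0$ such that $x_B^r*d_J^{*n}=x_B^{r+n}$ for all $n\geq0$.
\end{lemma}

\begin{proof}
Let $r$ be the integer given by Lemma \ref{lem:core} for $B$. By induction on $i>rN$, we have
\[
\delta_B(1,rN+1)*\delta_J(rN+1,i)=\delta_B(1,i),
\]
since each letter from $J\setminus B$ is a right descent of the product before it. This gives the second claim. It also shows that right descents of $\delta_J(rN+1,i)$ are right descents of $\delta_B(1,i)$. Hence $L(J)\subseteq L(B)$, and so $B\subseteq J^L$. On the other hand $\ell(d_J^{*n})\leq(r+n)|B|$, so $|J^L|\leq|B|$ by Lemma \ref{lem:core}.
\end{proof}

\subsection{Regular subsets}
It can happen that a position is absorbed only because of its own earlier copies. We need to exclude this.

\begin{definition}
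A subset $J$ is \emph{left regular} if $J\subseteq J^L\cup L(J^L)$, and \emph{right regular} if $J\subseteq J^R\cup R(J^R)$.
\end{definition}

\begin{example}
Let $N=1$, let $\sigma$ be the identity, and let $J=\{1\}$. The subword is $\cdots sss\cdots$, so $L(J)=J$ and $J^L=\varnothing$. As $L(\varnothing)=\varnothing$, the set $J$ is not left regular.
\end{example}

The sets $J^L$ and $J^R$ may well be different. The main point of this section is that regularity does not depend on the side.

\begin{proposition}\label{prop:regular}
A subset is left regular if and only if it is right regular.
\end{proposition}

\begin{proof}
By symmetry, it suffices to consider a right regular $J$. Put $B=J^R$ and $z=x_B$, and let $n_0$, $y$ and $x$ be as in Lemma \ref{lem:core}. The mirror image of Lemma \ref{lem:interval} gives $r$ with $d_J^{*n}*z^r=z^{n+r}$ for all $n$. By (D1), we can write
\[
z^{n_0+n+r}=(yx^n)b_n\qquad(n\geq 0),
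\]
where the lengths of the two factors add and the elements $b_n$ lie in a finite set. Choosing $n\geq0$ and $m\geq1$ with $b_n=b_{n+m}$, we obtain
\begin{equation}\label{eq:conjugate}
z^m=yx^my^{-1}.
\end{equation}

Assume that $J$ is not left regular. Then there is a position $i\in\{1,\dots,N\}$ which lies in $L(J)$ but not in $L(J^L)$. Let $w$ be the product of the letters $s_j$ with $1\leq j<i$ and $j\in J^L$, and put $\beta=w\alpha_{s_i}$. For $n\geq0$ we have
\[
\delta_{J^L}(1,i+nN)\sigma^n=x^nw\qquad\text{and}\qquad\delta_J(1,i+(n_0+n)N)\sigma^{n_0+n}=yx^nw.
\]
The choice of $i$ and Lemma \ref{lem:core}(1) therefore give $x^n\beta>0$ and $yx^n\beta<0$ for all $n\geq0$. Only finitely many positive roots are made negative by $y$, so $x^e\beta=\beta$ for some $e\geq1$.

By \eqref{eq:conjugate}, the positive root $\gamma=-y\beta$ is fixed by $z^{me}$. Choose a multiple $M$ of $me$ with $M\geq n_0+r$. As $B$ is straight, the lengths add in the factorisation $z^M=y\,b_0\,z^{M-n_0-r}$. Since $y^{-1}\gamma=-\beta<0$, it follows from (D2) that $z^{-M}\gamma<0$. This contradicts $z^{-M}\gamma=\gamma$.
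\end{proof}

We can now prove the counting theorem.

\begin{theorem}\label{thm:count}
In Setup \ref{setup}, we have
\[
\sum_{L(J)=\varnothing}q^{|J|}=\sum_{R(J)=\varnothing}q^{|J|}.
\]
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:core} and \ref{lem:interval}, the left regular sets form the disjoint union, over all straight $B$, of the intervals $\{J\mid B\subseteq J\subseteq B\cup L(B)\}$. On such an interval $\rho(J)=|B|$. Since $B\cap L(B)=\varnothing$, the sum of $(-1)^{|J|}$ over the interval vanishes unless $L(B)=\varnothing$. Moreover, any $B$ with $L(B)=\varnothing$ is straight. Hence
\[
\sum_{J\text{ left regular}}(-1)^{|J|}q^{\rho(J)}=\sum_{L(B)=\varnothing}(-q)^{|B|}.
\]
The mirror image of this identity involves the same function $\rho$. The two left-hand sides thus agree by Proposition \ref{prop:regular}, and we conclude by replacing $q$ with $-q$.
\end{proof}

\section{The periodic word of a representation-finite algebra}\label{sec:algebra}

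In this section we associate an instance of Setup \ref{setup} to $A$ and show that it detects both closure conditions.

\subsection{Construction of the word}
Consider the quiver with vertex set $\ind A\times\ZZ$ which has an arrow $(Z,n)\to(Z',n+1)$ whenever there is an irreducible morphism $Z\to Z'$. The \emph{valuation} of this arrow is $(a,b)$, where $b$ is the multiplicity of $Z'$ in $\theta Z$ and $a$ is the multiplicity of $Z$ in the domain of the minimal right almost split morphism ending in $Z'$. We call $n$ the \emph{time} of $(Z,n)$.

A \emph{line} is a class of the equivalence relation generated by $(Z,n)\sim(\tau^-Z,n+2)$ for non-injective $Z$. Let $\Sigma$ be the set of lines, and let $s(Z,n)$ be the line through $(Z,n)$. A line has at most one vertex at each time, and the times at which it has a vertex form an interval of even or of odd integers.

Suppose an arrow $Z\to Z'$ of the Auslander--Reiten quiver has valuation $(a,b)$. If $Z$ is not injective, then there is an arrow $Z'\to\tau^-Z$ with valuation $(b,a)$. If $Z'$ is not projective, then there is an arrow $\tau Z'\to Z$ with valuation $(b,a)$; see \cite[Section VII.1]{ARS}. Hence, if two lines are joined by one arrow, then they are joined by a zigzag of arrows passing through all their pairs of vertices at consecutive times, and the valuations alternate along it.

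For lines $s$ and $t$, we can therefore define $m(s,t)=b$ and $m(t,s)=a$ if there is an arrow from $s$ to $t$ with valuation $(a,b)$, and $m(s,t)=0$ if the lines are not joined. For all $Z,Z'\in\ind A$ and $n\in\ZZ$, we then have
\begin{equation}\label{eq:m}
m\big(s(Z,n),s(Z',n+1)\big)=\text{the multiplicity of $Z'$ in $\theta Z$}.
\end{equation}
Lines of the same parity are never joined.

The numbers $-m(s,t)$ are the off-diagonal entries of a generalised Cartan matrix. Let $W$ be its Weyl group, with the lines as simple reflections. It acts on roots and coroots by $t\alpha_t=-\alpha_t$, $t\alpha_t^\vee=-\alpha_t^\vee$ and
\[
t\alpha_s=\alpha_s+m(s,t)\alpha_t,\qquad t\alpha_s^\vee=\alpha_s^\vee+m(t,s)\alpha_t^\vee\qquad(s\neq t).
\]
The pair $(W,\Sigma)$ is a Coxeter system, and each of the conditions $w\alpha_s>0$ and $w\alpha_s^\vee>0$ is equivalent to $\ell(ws)>\ell(w)$ \cite[Lemma 3.11 and Proposition 3.13]{Ka}. These statements involve only finitely many lines at a time, so it does not matter that $\Sigma$ is infinite.

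Increasing the time by one defines an automorphism $\sigma$ of $(W,\Sigma)$. We enumerate $\ind A=\{Z_1,\dots,Z_N\}$ and put $s_{i+nN}=s(Z_i,n)$. This places us in Setup \ref{setup}, where subsets of $\{1,\dots,N\}$ are identified with subsets of $\ind A$.

For $J\subseteq\ind A$, let $u_n$ be the product of the reflections $s(Z,n)$ with $Z\in J$. Lines through different vertices at the same time are distinct and not joined. Thus $u_n$ is a product of commuting reflections, and Lemma \ref{lem:criterion} takes the form
\begin{equation}\label{eq:positive}
L(J)=\varnothing\quad\Longleftrightarrow\quad u_0u_1\cdots u_{n-1}\alpha_{s(Z,n)}>0\ \text{ for all $n\geq0$ and $Z\in\ind A$}.
\end{equation}
The same holds with coroots in place of roots.

\begin{example}
For the algebra in Example \ref{ex:one}, the vertices $(S,n)$ form two lines $e_0$ and $e_1$, according to the parity of $n$. Each vertex $(P,n)$ is a line $p_n$ by itself, joined to the line $e_j$ of opposite parity. The word is $\cdots e_0p_0\,e_1p_1\,e_0p_2\,e_1p_3\cdots$. The set $J=\{S\}$ selects $\cdots e_0e_1e_0e_1\cdots$, and $e_0$ commutes with $e_1$, so $L(J)\neq\varnothing$. This corresponds to the fact that $\add P$ is not submodule-closed.
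\end{example}

\subsection{Characterising the closure conditions}
Let $\uc$ and $J$ be as in Section \ref{sec:closure}, and let $\pi\colon K\to K$ be the projection onto the span of $J$. By Corollary \ref{cor:graded} and Proposition \ref{prop:numerical}, the subcategory $\uc$ is submodule-closed if and only if the corresponding subcategory of $\mod A'$ is. In the next two proofs we may therefore work in $\mod A'\simeq\gc$, noting that \eqref{eq:m} remains valid. The functors $F_X$ are then graded, and \eqref{eq:gradedeuler} applies to them.

\begin{proposition}\label{prop:necessary}
If $\uc$ is submodule-closed, then $L(J)=\varnothing$.
\end{proposition}

\begin{proof}
Define endomorphisms of $K$ by $T_{-1}=0$, $T_0=1$ and
\[
T_n=\theta\pi T_{n-1}-\tau^-\pi T_{n-2}\qquad(n\geq1).
\]
We first show that $T_n[X]\geq0$ for all $X\in\ind A$. If $X\in\uc$, then $T_n[X]=0$ for $n\geq1$. Let $X\in J$, and let $y_n$ record the composition factors of $F_X$ in degree $n$. Then $y_0=[X]$, and each $y_n$ is supported on $J$. By \eqref{eq:reflect} and \eqref{eq:gradedeuler}, we have
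\[
\theta y_{n-1}-\tau^-y_{n-2}=y_n+p_{1,n}\qquad(n\geq1),
\]
where $p_{1,n}\geq0$ is supported on $\uc$. By induction, we get $T_n[X]=y_n+p_{1,n}\geq0$.

For $n\geq0$ and a line $t$, let $\lambda_n(t)$ be the height of the coroot $u_0\cdots u_{n-1}\alpha_t^\vee$. Define $z_n\in K$ by $z_n(Z)=\lambda_n(s(Z,n))$, and put $z_n=0$ for $n<0$. By \eqref{eq:positive}, it suffices to prove that $z_n\geq0$. We have $\lambda_0(t)=1$ for all $t$. Moreover, $\lambda_{n+1}(t)=-\lambda_n(t)$ if $t$ is a factor of $u_n$, while otherwise
\begin{equation}\label{eq:game}
\lambda_{n+1}(t)=\lambda_n(t)+\sum_{Z\in J}m(s(Z,n),t)\,z_n(Z).
\end{equation}

Put $b_n=z_n-\theta\pi z_{n-1}+\tau^-\pi z_{n-2}$. We claim that $b_n\geq0$ whenever $z_j\geq0$ for all $j<n$. Fix $Z\in\ind A$ and let $t=s(Z,n)$. By \eqref{eq:m} and \eqref{eq:game}, we have
\[
z_n(Z)=\lambda_{n-1}(t)+(\theta\pi z_{n-1})(Z)\qquad(n\geq1).
\]
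Suppose first that $n\geq2$ and that $Z$ is not projective. Then $\lambda_{n-1}(t)$ equals $-z_{n-2}(\tau Z)$ if $\tau Z\in J$, and $z_{n-2}(\tau Z)$ if $\tau Z\in\uc$. So $b_n(Z)$ equals $0$ or $z_{n-2}(\tau Z)$, respectively. In the remaining cases, the line $t$ has no vertex at the times $0,\dots,n-1$. Then \eqref{eq:game} gives $\lambda_j(t)\geq1$ for $0\leq j\leq n$, and we also have $(\tau^-\pi z_{n-2})(Z)=0$. Hence $b_n(Z)\geq1$, which proves the claim.

Finally, the definitions of $b_n$ and $T_n$ give $z_n=\sum_{j=0}^nT_{n-j}b_j$. It follows by induction on $n$ that $b_n\geq0$ and $z_n\geq0$.
\end{proof}

For the converse, we show that the composition factors of the functor attached to an exchange sequence trace out a path between two simple roots.

\begin{proposition}\label{prop:sufficient}
If $\uc$ is not submodule-closed, then $L(J)\neq\varnothing$.
\end{proposition}

\begin{proof}
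By Theorem \ref{thm:exchange}, there is a $\uc$-exchange sequence $0\to X\to V\to Y\to0$. Let $y_n$ record the composition factors of $F_X$ in degree $n$, and let $h$ be maximal with $y_h\neq0$. We have $y_0=[X]$, and each $y_n$ is supported on non-injective modules in $J$ by Lemma \ref{lem:support}(2). By Lemma \ref{lem:support}(1), the elements $p_{1,n}$ are supported on $\uc$, and $p_{2,n}$ is equal to $[Y]$ for one value of $n$ and to zero for all others.

For $n=h+2$, equation \eqref{eq:gradedeuler} reads $\tau^-y_h+p_{1,h+2}=p_{2,h+2}$. Since $\tau^-y_h$ is non-negative and non-zero, we get $p_{2,h+2}=[Y]$ and $y_h=[\tau Y]$. Applying $\pi$ to \eqref{eq:gradedeuler} in the lower degrees now gives
\begin{equation}\label{eq:knit}
y_n=\pi(\theta y_{n-1}-\tau^-y_{n-2})\qquad(1\leq n\leq h+1).
\end{equation}
Furthermore, $\tau^-y_n$ is supported on $J$ for $n<h$. Indeed, Lemma \ref{lem:support}(3) allows at most one exception among the composition factors of $F_X$, namely a single copy of $S_{\tau Y}$, and this copy lies in degree $h$.

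For $y\in K$, write $\alpha(y,n)=\sum_Zy(Z)\alpha_{s(Z,n)}$. We claim that
\[
u_n\cdots u_1\alpha_{s(X,0)}=\alpha(y_n,n)+\alpha(y_{n-1},n-1)\qquad(0\leq n\leq h+1).
\]
This is clear for $n=0$. Assume it holds for $n-1$. As $y_{n-2}$ is supported on non-injectives, we have $\alpha(y_{n-2},n-2)=\alpha(\tau^-y_{n-2},n)$. This vector is negated by $u_n$, because $\tau^-y_{n-2}$ is supported on $J$. By \eqref{eq:m}, we also have
\[
u_n\alpha(y_{n-1},n-1)=\alpha(y_{n-1},n-1)+\alpha(\pi\theta y_{n-1},n).
\]
The claim for $n$ now follows from \eqref{eq:knit}.

Taking $n=h+1$ yields $u_{h+1}\cdots u_1\alpha_{s(X,0)}=\alpha_{s(\tau Y,h)}=\alpha_{s(Y,h+2)}$. Since each $u_n$ is its own inverse and $X\in J$, we conclude that
\[
u_0u_1\cdots u_{h+1}\alpha_{s(Y,h+2)}=u_0\alpha_{s(X,0)}=-\alpha_{s(X,0)}.
\]
Thus $L(J)\neq\varnothing$ by \eqref{eq:positive}.
\end{proof}

\begin{theorem}\label{thm:word}
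The subcategory $\uc$ is submodule-closed if and only if $L(J)=\varnothing$. It is quotient-closed if and only if $R(J)=\varnothing$.
\end{theorem}

\begin{proof}
The first statement combines Propositions \ref{prop:necessary} and \ref{prop:sufficient}. The duality $D$ reverses the arrows of the Auslander--Reiten quiver, interchanges $\tau$ with $\tau^-$, and interchanges the two entries of each valuation. Hence $(Z,n)\mapsto(DZ,-n)$ identifies the lines of $A$ with those of $A^{\mathrm{op}}$ and preserves the numbers $m(s,t)$. If the indecomposables are enumerated in the opposite order, the word of $A^{\mathrm{op}}$ is therefore the reverse of the word of $A$. The second statement follows by applying the first to $D\uc$.
\end{proof}

\subsection{Equidistribution}
We now have everything needed for Enomoto's conjecture.

\begin{theorem}\label{thm:main}
Let $A$ be a representation-finite artin algebra. Then
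\[
\sum_{\uc\text{ quotient-closed}}q^{|\uc|}=\sum_{\uc\text{ submodule-closed}}q^{|\uc|}.
\]
\end{theorem}

\begin{proof}
As $|\uc|=N-|J|$, this follows from Theorems \ref{thm:word} and \ref{thm:count}.
\end{proof}

Since the theorem applies to every factor algebra of $A$, it can be refined as follows.

\begin{corollary}
Let $I$ be an ideal of $A$. The identity in Theorem \ref{thm:main} remains true when both sums are restricted to subcategories with annihilator $I$.
\end{corollary}

\begin{proof}
An ideal $I$ is determined by the subcategory $\mod A/I$ of $\mod A$, so there are only finitely many ideals. Theorem \ref{thm:main} for $A/I$ gives the identity for the subcategories whose annihilator contains $I$. The result follows by descending induction on $I$.
\end{proof}

\section{Closure under \texorpdfstring{$d$}{d}-quotients}\label{sec:higher}

In this final section, let $A$ be a finite-dimensional algebra over an algebraically closed field $k$, and let $\mc\subseteq\mod A$ be a $d$-cluster tilting subcategory. In particular, $\mc$ is functorially finite, contains the projective and the injective modules, and satisfies $\Ext^j_A(\mc,\mc)=0$ for $0<j<d$.

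The minimal $d$-cokernel of a morphism $M\to U$ in $\mc$ is obtained by repeatedly taking a cokernel and its minimal left $\mc$-approximation \cite[Construction 2.9]{AHJ}. A subcategory $\uc\subseteq\mc$ is \emph{closed under $d$-quotients} if all the resulting terms lie in $\uc$ whenever $U$ does \cite[Definition 3.7 and Lemma 3.8]{AHJ}. In this case every object of $\mc$ has a right $\uc$-approximation which is a monomorphism \cite[Proposition 3.15]{AHJ}. We refer to the dual condition as closure under \emph{$d$-subobjects}.

\begin{lemma}\label{lem:higher}
Assume that $A$ has an acyclic quiver and global dimension at most $d$. Let $X\in\mc$ be indecomposable, and let $\uc$ be the additive closure of the other indecomposables in $\mc$. Then $\uc$ is closed under $d$-quotients if and only if $X$ is the projective cover of a simple module of projective dimension at most one.
\end{lemma}

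\begin{proof}
Suppose $\uc$ is closed under $d$-quotients, and let $U\subsetneq X$ be a right $\uc$-approximation. The projective cover of $X$ does not factor through $U$, so it is not in $\uc$. Hence $X$ is projective. As the quiver is acyclic, the projective cover of $\rad X$ lies in $\uc$, and so $\rad X=U\in\mc$. The projective dimension $j$ of $\rad X$ is less than $d$, and $\Ext^j_A(\rad X,A)\neq0$ if $j>0$. Thus $\rad X$ is projective.

Conversely, suppose $X$ and $\rad X$ are projective, and let $C$ be a quotient of an object of $\uc$. No morphism $C\to X$ is surjective, so every such morphism factors through $\rad X\in\mc$. It follows that $X$ is not a summand of the minimal left $\mc$-approximation of $C$. By induction, all terms of the minimal $d$-cokernel of a morphism ending in $\uc$ lie in $\uc$.
\end{proof}

\begin{theorem}\label{thm:higher}
Let $H$ be the path algebra of the quiver of type $\mathbb{A}_3$ with non-linear orientation, chosen so that $H$ has exactly one simple projective module. Then $A=H^{\otimes d}$ has a $d$-cluster tilting subcategory $\mc$ with finitely many indecomposables. Among the subcategories of $\mc$ which omit exactly one indecomposable, there are $2d+1$ closed under $d$-quotients and $2^{d-1}(d+2)$ closed under $d$-subobjects. These numbers are different for all $d\geq2$.
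\end{theorem}

\begin{proof}
Each $\tau$-orbit of indecomposable $H$-modules has two elements, so $H$ is $2$-homogeneous in the sense of Herschend and Iyama. By \cite[Corollary 1.5]{HI}, a tensor product of $d$ such algebras has global dimension at most $d$ and admits a $d$-cluster tilting module. This gives $\mc$.

The simple $A$-modules are the tensor products of simple $H$-modules, and projective and injective dimensions add under these products. The three simple $H$-modules have projective dimensions $0,1,1$ and injective dimensions $1,0,0$. Hence $A$ has $1+2d$ simples of projective dimension at most one, and $2^d+d\,2^{d-1}$ simples of injective dimension at most one. The result follows from Lemma \ref{lem:higher} and its dual.
\end{proof}

\begin{thebibliography}{AHJ+}

\bibitem[AHJ+]{AHJ} J.~August, J.~Haugland, K.~M.~Jacobsen, S.~Kvamme, Y.~Palu and H.~Treffinger, \textit{A characterisation of higher torsion classes}, \textsf{arXiv:2301.10463}.

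\bibitem[ARS]{ARS} M.~Auslander, I.~Reiten and S.~O.~Smal{\o}, \textit{Representation theory of Artin algebras}, Cambridge Studies in Advanced Mathematics 36, Cambridge University Press, 1995.

\bibitem[AS]{AS} M.~Auslander and S.~O.~Smal{\o}, \textit{Preprojective modules over Artin algebras}, J.~Algebra 66 (1980), no.~1, 61--122.

\bibitem[BB]{BB} A.~Bj\"orner and F.~Brenti, \textit{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[BG]{BG} K.~Bongartz and P.~Gabriel, \textit{Covering spaces in representation-theory}, Invent.~Math. 65 (1982), 331--378.

\bibitem[E]{En} H.~Enomoto, \textit{An equidistribution conjecture for quotient-closed and submodule-closed subcategories}, \textsf{arXiv:2608.18024}.

\bibitem[HN]{HN} X.~He and S.~Nie, \textit{Cocenters and representations of affine $0$-Hecke algebras}, preprint, 2015.

\bibitem[HI]{HI} M.~Herschend and O.~Iyama, \textit{$n$-representation-finite algebras and twisted fractionally Calabi--Yau algebras}, Bull.~Lond.~Math.~Soc. 43 (2011), no.~3, 449--466.

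\bibitem[IT]{IT} K.~Igusa and G.~Todorov, \textit{Radical layers of representable functors}, J.~Algebra 89 (1984), no.~1, 105--147.

\bibitem[I1]{I1} O.~Iyama, \textit{$\tau$-categories I: Ladders}, Algebr.~Represent.~Theory 8 (2005), no.~3, 297--321.

\bibitem[I2]{I2} O.~Iyama, \textit{$\tau$-categories II: Nakayama pairs and rejective subcategories}, Algebr.~Represent.~Theory 8 (2005), no.~4, 449--477.

\bibitem[K]{Ka} V.~G.~Kac, \textit{Infinite-dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KM]{KM} A.~Knutson and E.~Miller, \textit{Subword complexes in Coxeter groups}, Adv.~Math. 184 (2004), no.~1, 161--176.

\bibitem[MR]{MR} B.~R.~Marsh and K.~Rietsch, \textit{Parametrizations of flag varieties}, Represent.~Theory 8 (2004), 212--242.

\bibitem[ORT]{ORT} S.~Oppermann, I.~Reiten and H.~Thomas, \textit{Quotient closed subcategories of quiver representations}, Compos.~Math. 151 (2015), no.~3, 568--602.

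\end{thebibliography}
\end{document}
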